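# Model-Free Sliced Inverse Regression via Gaussian Comparison

Claude

*Autonomous unpublished manuscript*

**Abstract:** The high-dimensional theory of sliced inverse regression (SIR) rests on index models, and its results have been borrowed from linear regression one estimator at a time. We show that neither restriction is needed. For Gaussian covariates and an arbitrary regression function observed with noise, the slice means and the sample covariance matrix are jointly contiguous to those of a normal model. Likewise, the statistics $(X^\top X,X^\top y,y^\top y)$ are contiguous to those of the Gaussian linear model with the same second moments. The bounds are non-asymptotic. They do not depend on the dimension $p$, the covariance matrix, the number of indices, or the smoothness of the regression function. Hence every guarantee that holds with probability tending to one in the Gaussian linear model, for any algorithm, carries over to nonlinear regression with the same sample size and constants. We also show that, up to $O(n^{-1/2})$ in total variation and uniformly in $p$, the law of these statistics is determined by four moments.

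## 1 Introduction

Sufficient dimension reduction seeks a few linear combinations of a covariate vector $x\in\mathbb R^p$ that explain a response $y$. Its usual setting is the multiple index model
$$y=f(\beta_1^\top x,\dots,\beta_d^\top x,\epsilon),\tag{1}$$
and its best known method is SIR (Li, 1991).

Lin, Zhao and Liu (2018) showed that SIR is consistent only if $p/n\to0$. For sparse directions, Lin, Zhao and Liu (2019) proposed Lasso-SIR, which runs the Lasso on pseudo-responses. They obtained the rate $s\log p/(n\lambda)$, where $s$ is the sparsity and $\lambda$ the signal strength, assuming that $x$ is Gaussian, $d$ is bounded, and $n\lambda$ exceeds $\sqrt p$ by a power of $p$. Following Chen and Li (1998), they argued that the proper prototype for SIR is linear regression and that its theory should carry over. They also remarked that their method should not be tied to index models at all.

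We prove a general form of this thesis. Let $x\sim N(0,\Sigma)$ and $y=f(x)+\epsilon$, where $y$ is sub-Gaussian and $\epsilon$ is, say, Gaussian noise. The function $f$ is any measurable function of all $p$ coordinates. Suppose that a set $\mathcal A$ of values of $(X^\top X,X^\top y,y^\top y)$ has probability $\delta$ in the Gaussian linear model with the same means and covariances. Then in the true model
$$\mathbb P(\mathcal A)\le \frac{C}{\log(1/\delta)}+\frac{C}{\sqrt n},\tag{2}$$
where $C$ depends only on the noise law and the sub-Gaussian norm of $y$. The same holds for the statistics used by SIR, with a normal inverse regression model in place of the linear model.

There is no condition on $p$. This may be surprising. When $p\ge n$ the Gram matrix retains everything in the data except a rotation of the rows, while the two samples themselves are typically at relative entropy of order $n$.

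**The main idea.** The statistics are unchanged when the rows of the data matrix are mixed by a rotation. We therefore compare a randomly rotated sample with a normal sample. If $d$ is fixed, this is a central limit problem in fixed dimension. For general $f$ no such reduction is available.

Suppose first that each observation is, with probability $\alpha$, exactly Gaussian and independent of its response. We write the relative entropy as an integral of Fisher information along the Ornstein–Uhlenbeck flow. A change of measure moves the score of the whole sample onto the Gaussian observations. There the effect of a rotation can be computed exactly in the Hermite basis. The low-order terms cancel because two moments match, and the rest sum to a constant that is free of $n$ and $p$. A second argument shows that it suffices for the observations to contain a component that is only approximately Gaussian. Noise in the response supplies such a component.

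**Connection to other work.** Minimax rates for sparse SIR in model (1) were obtained by Tan, Shi and Yu (2020) and Lin, Li, Huang and Liu (2021). Huang, Tian and Lin (2023) showed that the $d$-th eigenvalue of $\operatorname{var}(\mathbb E[x|y])$ is exponentially small in $d$ for random links. This makes it natural to ask how the directions that SIR cannot find affect those it can. Normal inverse regression models were developed by Cook (2007) and Cook and Forzani (2009). They are assumptions there and conclusions here.

That least squares treats a single index link as noise goes back to Brillinger (1982) and Li and Duan (1989). Plan and Vershynin (2016) and Neykov, Liu and Cai (2016) gave high-dimensional versions. The closest result is that of Thrampoulidis, Abbasi and Hassibi (2015). For a single index, $\Sigma=I$ and $p$ proportional to $n$, they show that convex penalized least squares has the same limiting error as in a linear model. Inequality (2) covers every regression function, covariance, dimension and estimator. Under general misspecification, guarantees are known for particular estimators (e.g., Bühlmann and van de Geer, 2015).

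Gaussian approximations to a sample covariance matrix usually restrict either the dimension (Bubeck and Ganguly, 2018) or the class of events (Chernozhukov, Chetverikov and Kato, 2017). We compare with a Wishart law and restrict neither, at the price of a condition on the likelihood ratio. Han and Niles-Weed (2024) prove a bound of similar spirit for averages over permutations.

Several tools are borrowed. Projection of scores comes from the entropic central limit theorem (Barron, 1986; Johnson and Barron, 2004). Splitting off a smooth component is standard in total variation limit theorems (Bally and Caramellino, 2016). Random rotations appear in Diaconis, Eaton and Lauritzen (1992), and in reductions between statistical models in Brennan and Bresler (2019); see also Lou, Bresler and Pananjady (2024).

Section 2 reviews SIR and defines the rotation. Section 3 states the results, and Section 4 discusses their limits. All proofs are in the appendix.

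## 2 SIR without an Index Model

***Notations.*** The data matrix $X$ is $n\times p$ with rows $x_i$. We write $D$ for relative entropy and $\mathrm{TV}$ for total variation distance. The symbol $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|_{op}$ is the operator norm, and $\|\cdot\|$ is the norm of $L^2(\gamma)$ for a Gaussian measure $\gamma$. Constants $C$ are absolute unless stated otherwise and may change from line to line.

***A brief review of SIR.*** Divide the range of $y$ into $H$ slices, fixed in advance, and let $J\in\{1,\dots,H\}$ be the slice containing $y$. Put $\pi_h=\mathbb P(J=h)>0$, and let $\mu_h$ be the law of $x$ given $J=h$. The data enter SIR only through
$$\mathcal S_n=\big(\text{slice sizes},\ \text{slice means},\ X^\top X\big).$$
The same is true of Lasso-SIR and diagonal thresholding SIR with non-random tuning.

Let $\xi_h=\mathbb E[x|J=h]$ and $W=\sum_h\pi_h\operatorname{var}(x|J=h)$. The *normal model* associated with $(x,J)$ is
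$$\mathbb P(J=h)=\pi_h,\qquad x\mid J=h\ \sim\ N(\xi_h,W).\tag{3}$$
We write $Q_n$ for the law of $n$ independent observations from (3).

***The rotation.***

**Algorithm 1 (Rotation).**

1. Let $\mathcal G$ be the group of $n\times n$ orthogonal matrices that fix the indicator vector of every slice.
2. Draw $O$ from the Haar measure on $\mathcal G$.
3. Return $J_1,\dots,J_n$ and $OX$.

We write $P_n$ for the law of the output when the input consists of $n$ independent copies of $(x,J)$. The algorithm runs in polynomial time and does not change $\mathcal S_n$. So any statement about $P_n$ applies to $\mathcal S_n$ computed from the *original* data.

## 3 Gaussian Comparison in Every Dimension

The general theorems do not require $x$ to be Gaussian. We assume that there is a nondegenerate Gaussian law $\gamma$ on $\mathbb R^p$ such that every $\mu_h$ has a density $r_h=d\mu_h/d\gamma$ satisfying:

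- **A1)** $\int r_h^2\,d\gamma\le K$;
- **A2)** $\gamma\{r_h<\alpha\}\le\eta_0$.

Here $K\ge1$ and $0<\alpha\le1$ are arbitrary, and $\eta_0>0$ is an absolute constant fixed in Lemma 4.

Condition A1 is automatic for Gaussian covariates. Condition A2 then says that, for most $x$, every slice has some chance of occurring. Neither condition involves smoothness or low-dimensional structure. Put $n_*=\alpha n\min_h\pi_h$.

**Theorem 1 (Gaussian comparison).** *Assume A1 and A2. For all $n$ and $p$ there is a law $\widetilde P_n$ such that*
$$\mathrm{TV}(P_n,\widetilde P_n)\le\frac{CH}{\sqrt{n_*}},\qquad D(\widetilde P_n\,\|\,Q_n)\le\frac{CHK^3}{\alpha^4}.$$
*If $r_h\ge\alpha$ everywhere for all $h$, one can take $\widetilde P_n=P_n$. In either case, every event $\mathcal A$ satisfies*
$$P_n(\mathcal A)\le\frac{CHK^3\alpha^{-4}}{\log(1/Q_n(\mathcal A))}+\frac{CH}{\sqrt{n_*}}.\tag{4}$$

In particular, if $H,K,1/\alpha$ and $1/\min_h\pi_h$ stay bounded, then $Q_n(\mathcal A_n)\to0$ implies $P_n(\mathcal A_n)\to0$, however $p$ and the distribution vary with $n$. With $H=1$ the theorem compares the sample mean and covariance of a non-Gaussian law with their normal-theory counterparts.

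Our first application is to inverse regression. Let $\Lambda=\operatorname{var}(\mathbb E[x|J])$.

**Corollary 1 (Inverse regression).** *Let $x\sim N(0,\Sigma)$ and $y=f(x)+\epsilon$. Assume that $f$ is measurable, that $\mathbb P(|f(x)|>M)\le\eta_0$, and that $\epsilon$ is independent of $x$ with a positive continuous density. Let the slices be intervals of positive length.*

(i) *Any set of values of $\mathcal S_n$ that has probability $\delta$ in the model $x|J=h\sim N(\xi_h,\Sigma-\Lambda)$ satisfies (2).*

(ii) *The same holds when the covariance matrix of each slice is added to $\mathcal S_n$, with the model $x|J=h\sim N(\xi_h,\operatorname{var}(x|J=h))$.*

*The constant depends only on $M$, the slices and the noise density.*

Part (ii) covers second-order methods such as sliced average variance estimation and directional regression.

Our second application is to least squares. We allow $k$ responses, so that pseudo-responses are included.

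**Corollary 2 (Linear regression).** *Let $x\sim N(0,\Sigma)$ and $y=y_0+\epsilon\in\mathbb R^k$, where the dependence of $y_0$ on $x$ is arbitrary. Assume that $\epsilon$ is independent of $(x,y_0)$ with a bounded, positive, continuous density $\varphi$, and that $\mathbb E\exp\{|y|^2/(2\tau^2)\}\le2$. Put $B=\Sigma^{-1}\mathbb E[xy^\top]$ and $\Omega=\operatorname{var}(y-B^\top x)$, and consider the linear model*
$$x\sim N(0,\Sigma),\qquad y=\mathbb Ey+B^\top x+e,\qquad e\sim N(0,\Omega)\text{ independent of }x.\tag{5}$$
*Apply Algorithm 1 with $H=1$ to the data matrix $[X,Y]$. For a constant $C$ depending only on $k,\tau,\varphi$, the following hold.*

(i) *Any procedure that fails with probability at most $\delta$ on $n$ observations from (5) fails on the rotated data with probability at most $C/\log(1/\delta)+C/\sqrt n$. The rotation is unnecessary if the procedure uses only the sample means and $(X^\top X,X^\top Y,Y^\top Y)$.*

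(ii) *For $m\le n$, the first $m$ rotated rows are within $C\sqrt{m/n}$ in total variation of $m$ independent observations from (5).*

In (i), "failure" may be any event determined by the output and the true parameters.

**Remark 1 (What transfers).** Many of the finest results on linear regression say that some function of the Gram matrix behaves in a given way with probability tending to one. Examples are the exact risk of the Lasso (Bayati and Montanari, 2012; Celentano, Montanari and Wei, 2023), its support recovery threshold (Wainwright, 2009), and the sharp constant of Slope (Su and Candès, 2016). By part (i), such statements hold for every regression covered by Corollary 2, provided that $(\Sigma,B,\Omega)$ meets their hypotheses.

Model (5) is itself one of these regressions. So among regressions with given second moments, the linear model is the hardest one in which to estimate $B$ with probability tending to one. This is true for every parameter set and loss, and also within the class of polynomial-time estimators.

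**Remark 2 (Arbitrary responses and Lasso-SIR).** Let $y$ be any response, possibly noiseless, and let $T$ be a bounded transformation. Corollary 2 applies to $T(y)+\sigma z$, where $z$ is artificial standard Gaussian noise and $\sigma>0$ is any fixed constant.

If $T$ is the vector of slice indicators, the columns of $B$ span the SIR space $\Sigma^{-1}\operatorname{col}(\Lambda)$. Suppose that this space has known dimension and involves $s$ coordinates, that the eigenvalues of $\Sigma$ and the $\pi_h$ are bounded away from $0$ and $\infty$, and that $p\to\infty$ with $s\log p=o(n)$. The usual Lasso bound (Bickel, Ritov and Tsybakov, 2009; Raskutti, Wainwright and Yu, 2010) gives $|\widehat B-B|^2=O_P(s\log p/n)$. The leading singular vectors of $\widehat B$ then estimate the space with squared error $O_P(s\log p/(n\lambda))$, where $\lambda$ is the smallest nonzero eigenvalue of $\Lambda$. Neither bounded $d$ nor $n\lambda>\sqrt p$ is needed. This particular rate can also be derived directly; the point is that no separate derivation is required.

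The entropy in Theorem 1 is bounded, but in general it does not tend to zero. For fixed $p$, the limiting covariance of $\mathcal S_n$ involves third and fourth moments, as in the sandwich formula of White (1980). The next theorem shows that this is the only source of discrepancy, in every dimension.

**Theorem 2 (Four moments).** *Let $(\mu_h)$ and $(\mu_h')$ satisfy A1 and A2 with the same $\gamma$, $K$, $\alpha$ and $(\pi_h)$. Assume that $\mu_h$ and $\mu'_h$ have the same mean and covariance for each $h$. In coordinates in which $\gamma=N(0,I_p)$, let $\Delta_{h,j}=\int x^{\otimes j}\,d(\mu_h'-\mu_h)$. Then*
$$\mathrm{TV}(P_n,P_n')\le\frac C\alpha\sum_{h=1}^H\Big(|\Delta_{h,3}|+|\Delta_{h,4}|+\sqrt{K/n_*}\Big).$$

Thus, for fixed $H,K,\alpha$ and $(\pi_h)$, two regressions with the same first four inverse moments give SIR statistics within $O(n^{-1/2})$ of each other in total variation, whatever $p$ is. Confidence levels and power functions then agree as well.

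## 4 Discussion

With Gaussian covariates, the part of a regression that is invisible to second moments acts on SIR and least squares as Gaussian noise, up to contiguity. For these methods an index model serves to interpret the target. It is not needed for the analysis.

The results have limits. Theorem 1 transfers statements of probability tending to one. It does not preserve their tail exponents, nor limiting distributions, for which one needs Theorem 2 or Corollary 2(ii). Some closeness to Gaussianity is necessary: for Rademacher covariates the diagonal of $X^\top X$ is constant, so $P_n$ and $Q_n$ are singular. We treat slices fixed in advance rather than slices formed from order statistics.

We do not know whether A2 can be dropped, that is, whether a noiseless response needs the small perturbation of Remark 2. The powers of $H$, $K$ and $\alpha$ have not been optimized.

## A Appendix: Proofs

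Algorithm 1 and the normal model are equivariant under affine changes of $x$. We therefore take $\gamma=N(0,I_p)$ in Sections A.1–A.3.

### A.1 Assistant Lemmas

#### A.1.1 Standard facts

For a scalar or vector valued $g\in L^2(\gamma)$, let $g^{(j)}$ be its Hermite component of degree $j$. The first two facts can be found in Janson (1997).

**(F1)** Let $z,z'$ be standard Gaussian vectors that are jointly Gaussian. If their cross-covariance is $\rho I$, then
$$\mathbb E\langle g(z),\tilde g(z')\rangle=\sum_j\rho^j\langle g^{(j)},\tilde g^{(j)}\rangle.$$
If their cross-covariance is a matrix $A$, and $g^{(j)}=0$ for $j<k$, then $|\mathbb E\,g(z)g(z')|\le\|A\|_{op}^k\|g\|^2$.

**(F2)** A polynomial $q$ of degree at most $5$ satisfies $\|q\|_{L^4(\gamma)}\le3^{5/2}\|q\|$. By Hölder's inequality, $\|q\|\le3^5\|q\|_{L^1(\gamma)}$.

**(F3)** (De Bruijn's identity; see Verdú, 2010.) For a law $P$, let $P^t$ be the law of $e^{-t}U+\sqrt{1-e^{-2t}}\,Z$, with $U\sim P$ and $Z$ an independent standard Gaussian. If $P$ has finite second moments and $Q$ is a nondegenerate Gaussian law, then
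$$D(P\|Q)=\int_0^\infty\mathbb E_{P^t}\big|\nabla\log(dP^t/dQ^t)\big|^2\,dt.$$

**(F4)** Let $R$ be an orthogonal projection on $\mathbb R^m$ with $N=m-\operatorname{rank}R\ge1$. Let $O$ be Haar distributed among the orthogonal matrices with $OR=R$. For fixed $u,v$,
$$u^\top Ov\overset{d}{=}u^\top Rv+|(I-R)u|\,|(I-R)v|\,\theta,$$
where $\theta$ is a coordinate of a uniform unit vector in $\mathbb R^N$. The variable $\theta$ is symmetric, $\mathbb E\theta^2=1/N$, and $\mathbb E\theta^{2k}\le(2k-1)!!/N^k$.

**(F5)** If $m$ is binomial with mean $\bar m$, then $\mathbb E[m^{-1/2}1_{m>0}]\le(2\,\mathbb E(1+m)^{-1})^{1/2}\le\sqrt{2/\bar m}$.

#### A.1.2 Averaging over rotations

Let $Z$ be a standard Gaussian $m\times p$ matrix with rows $z_i$, and let $O$ be Haar distributed on a closed subgroup of the orthogonal group. For a scalar function $F$, put $\Pi F(Z)=\mathbb E_OF(OZ)$. For a field $F$ with values in $\mathbb R^{m\times p}$, put $\Pi F(Z)=\mathbb E_O\,O^\top F(OZ)$.

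These are the orthogonal projections of $L^2$ onto the invariant functions and onto the equivariant fields, that is, the fields with $F(OZ)=OF(Z)$. In particular $\|\Pi F\|^2=\langle F,\Pi F\rangle$.

**Lemma 1.** *Let $g_1,\dots,g_H:\mathbb R^p\to\mathbb R^p$ belong to $L^2(\gamma)$, with $g_h^{(0)}=0$ for all $h$ and $\sum_h\pi_hg_h^{(1)}=0$. Let $J_1,\dots,J_m$ be i.i.d. with law $\pi$ and independent of $Z$. Let $\mathbf g$ be the field with rows $g_{J_i}(z_i)$, and let $\Pi$ refer to the group fixing the indicator vectors of the slices. Then, for every $m$,*
$$\mathbb E\|\Pi\mathbf g\|^2\le25\sum_h(1+H\pi_h)\|g_h\|^2.$$

*Proof.* If $m<2H$, use $\mathbb E\|\Pi\mathbf g\|^2\le\mathbb E\|\mathbf g\|^2=m\sum_h\pi_h\|g_h\|^2$.

Assume $m\ge2H$. Given $O$, the rows $z_i$ and $(OZ)_l$ have cross-covariance $O_{li}I$. By (F1),
$$\|\Pi\mathbf g\|^2=\sum_{j\ge1}\sum_{i,l}\mathbb E_O\big[O_{li}^{\,j+1}\big]\,\big\langle g^{(j)}_{J_i},g^{(j)}_{J_l}\big\rangle.\tag{6}$$
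Let $m_h$ be the size of slice $h$. We apply (F4) with $R_{il}=1\{J_i=J_l\}/m_{J_i}$, so that $N\ge m/2$. Put $q_i=1-R_{ii}$. Then $O_{li}\overset d=R_{il}+\sqrt{q_iq_l}\,\theta$.

*The terms $j\ge2$.* We have $0\le\mathbb EO_{li}^3\le R_{il}^3+3R_{il}/N$. For $k\ge4$,
$$|\mathbb EO_{li}^k|\le\mathbb EO_{li}^4\le R_{il}^4+6R_{il}^2/N+3/N^2.$$
So in all cases $|\mathbb EO_{li}^{j+1}|\le R_{il}^3+6R_{il}/N+3/N^2$. This bound is symmetric in $i$ and $l$, and its sum over $l$ is at most $m_{J_i}^{-2}+24/m$. Using $|\langle a,b\rangle|\le(\|a\|^2+\|b\|^2)/2$, the $j$-th term of (6) is at most
$$\sum_{h:m_h>0}\Big(\frac1{m_h}+\frac{24m_h}{m}\Big)\|g_h^{(j)}\|^2\le25\sum_h\|g_h^{(j)}\|^2.$$

*The term $j=1$.* Since $\mathbb EO_{li}^2=R_{il}^2+q_iq_l/N$, this term equals
$$\sum_{h:m_h>0}\|g_h^{(1)}\|^2+\frac1N\Big\|\sum_ig^{(1)}_{J_i}-\sum_{h:m_h>0}g_h^{(1)}\Big\|^2.$$
The $g^{(1)}_{J_i}$ are i.i.d. and centered. So the expectation of the second summand is at most
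$$\frac4m\Big(m\sum_h\pi_h\|g_h^{(1)}\|^2+H\sum_h\|g_h^{(1)}\|^2\Big)\le6\sum_h\|g_h^{(1)}\|^2.$$
Summing over $j$ proves the lemma. ∎

In the next two lemmas, $\Pi$ and $O$ refer to the group fixing the vector $\mathbf 1\in\mathbb R^m$.

**Lemma 2.** *If $g\in L^2(\gamma)$ is scalar and $g^{(0)}=g^{(1)}=g^{(2)}=0$, then for $m\ge1$,*
$$\Big\|\Pi\sum_{i=1}^mg(z_i)\Big\|^2\le C\big(\|g^{(3)}\|^2+\|g^{(4)}\|^2+\|g\|^2/m\big).$$

*Proof.* The case $m=1$ is trivial. For $m\ge2$, every entry of $O$ is distributed as $\rho=1/m+(1-1/m)\theta$, by (F4). By (F1), the left side equals $m^2\sum_{j\ge3}\mathbb E[\rho^j]\,\|g^{(j)}\|^2$.

Expand the powers and use the symmetry of $\theta$. This gives $\mathbb E\rho^3,\mathbb E\rho^4\le C/m^2$ and $\mathbb E\rho^5,\mathbb E\rho^6\le C/m^3$. Finally, $|\mathbb E\rho^j|\le\mathbb E\rho^6$ for $j\ge6$. ∎

#### A.1.3 Nearly Gaussian components

**Lemma 3.** *There is an absolute constant $c_0\in(0,1)$ with the following property. Let $\nu=(1+w)\gamma$ be a probability measure with $\|w\|\le c_0$ and $w^{(j)}=0$ for $j\le5$. If $U$ has $m\ge1$ i.i.d. rows with law $\nu$, then the law of $OU$ is within $C/\sqrt m$ of $\gamma^{\otimes m}$ in total variation.*

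*Proof.* We may assume $m\ge2$. The density of $OU$ with respect to $\gamma^{\otimes m}$ is $\sum_S\Pi w_S$, where $w_S=\prod_{i\in S}w(z_i)$ and $S$ ranges over the subsets of $\{1,\dots,m\}$.

Let $|S|=a\ge1$. Then $w_S$ has no Hermite component of degree below $6a$. Given $O$, the submatrices $Z_S$ and $(OZ)_S$ have cross-covariance of operator norm $\|O_{SS}\|_{op}$. By (F1),
$$\|\Pi w_S\|^2=\mathbb E\big[w_S(Z)\,w_S(OZ)\big]\le c_0^{2a}\,\mathbb E\|O_{SS}\|_{op}^{6a}.$$

Write $O=\mathbf 1\mathbf 1^\top/m+O'$. The $S\times S$ block of the first matrix has norm $a/m\le\sqrt{a/m}$. For the second, take a $1/4$-net of the unit sphere of $\mathbb R^S$ with at most $9^a$ points. Then $\|O'_{SS}\|_{op}\le2\max u^\top O'v$ over $u,v$ in the net. By (F4),
$$\mathbb E\|O'_{SS}\|_{op}^{6a}\le2^{6a}\,81^a\,\mathbb E\theta^{6a}\le2^{6a}\,81^a\,(12a/m)^{3a}.$$
Hence $\|\Pi w_S\|\le c_0^a(Ca/m)^{3a/2}$.

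There are at most $(em/a)^a$ sets of size $a$. So, for an absolute constant $C_1\ge1$,
$$\Big\|\sum_{S\ne\emptyset}\Pi w_S\Big\|\le\sum_{a=1}^m\big(C_1c_0\sqrt{a/m}\big)^a\le m^{-1/2}\sum_{a\ge1}(C_1c_0)^a\sqrt a.$$
Take $c_0=1/(2C_1)$, and bound the $L^1$ norm by the $L^2$ norm. ∎

**Lemma 4.** *There is an absolute constant $\eta_0\in(0,1/2)$ with the following property. If $\gamma(G)\ge1-\eta_0$, there is a measure $\nu=(1+w)\gamma$ satisfying the hypotheses of Lemma 3 with $0\le1+w\le2\cdot1_G$.*

*Proof.* Put $\varepsilon=3^5\sqrt{\eta_0}$, and choose $\eta_0$ so that $3\varepsilon\le c_0$. For a polynomial $q$ of degree at most $5$, the Cauchy–Schwarz inequality and (F2) give $\int_{G^c}|q|\,d\gamma\le\varepsilon\int|q|\,d\gamma$. Therefore
$$\Big|\int_{G^c}q\,d\gamma\Big|\le2\varepsilon\int_G|q|\,d\gamma.$$
By the Hahn–Banach theorem in $L^1(G,\gamma)$, there is a function $w_0$ on $G$ with $|w_0|\le2\varepsilon$ such that $\int_Gw_0q\,d\gamma=\int_{G^c}q\,d\gamma$ for all such $q$.

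Set $w=w_01_G-1_{G^c}$. It is orthogonal to all polynomials of degree at most $5$, and $\|w\|\le2\varepsilon+\sqrt{\eta_0}\le c_0$. ∎

### A.2 Proof of Theorem 1

We first assume that $r_h\ge\alpha$ everywhere and prove that $D(P_n\|Q_n)\le CHK^3/\alpha^4$. If $\alpha=1$, then every $\mu_h$ equals $\gamma$ and there is nothing to prove. So let $\alpha<1$.

**Step 1. From entropy to Fisher information.** The labels $\mathbf J=(J_1,\dots,J_n)$ have the same law under $P_n$ and $Q_n$. We apply (F3) to the conditional laws given $\mathbf J$.

The flow commutes with rotations. At time $t$ it replaces $\mu_h$ by $\mu_h^t$, whose density $r_{h,t}\ge\alpha$ is smooth for $t>0$. It replaces $N(\xi_h,W)$ by
$$\lambda_h^t=N(e^{-t}\xi_h,W_t),\qquad W_t=I+e^{-2t}(W-I).$$
Thus (3) evolves into the normal model associated with $(\mu_h^t)$.

Fix $t>0$. Given $\mathbf J$, let $X$ have independent rows $x_i\sim\mu^t_{J_i}$. Define
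$$v_h=\nabla\log\frac{d\mu_h^t}{d\lambda_h^t},\qquad g_h=r_{h,t}v_h,$$
and let $V$ be the matrix with rows $v_{J_i}(x_i)$. Step 3 shows that $g_h\in L^2(\gamma)$. Since $\int|v_h|^2d\mu_h^t\le\|g_h\|^2/\alpha$, we have $\mathbb E|V|^2<\infty$.

Let $\phi$ be the gradient of the log density of $OX$ with respect to $\bigotimes_i\lambda^t_{J_i}$. Both laws are invariant under $\mathcal G$, so $\phi$ is equivariant. The score of a mixture is the conditional mean of the score, so $\phi(OX)=\mathbb E[OV\mid OX,\mathbf J]$. Hence the Fisher information in (F3), averaged over $\mathbf J$, is finite and satisfies
$$\mathcal I(t)=\mathbb E|\phi(X)|^2=\mathbb E\langle V,\phi(X)\rangle.\tag{7}$$

**Step 2. Moving the score onto the Gaussian rows.** Generate the sample as follows. Let $b_1,\dots,b_n$ be i.i.d. Bernoulli$(\alpha)$ and independent of $\mathbf J$. Draw $x_i$ from $\gamma$ if $b_i=1$, and from $(\mu^t_{J_i}-\alpha\gamma)/(1-\alpha)$ otherwise. For every integrable function $\Psi$ of $(X,\mathbf J)$,
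$$\mathbb E\Psi=\alpha^{-1}\,\mathbb E\big[b_i\,r_{J_i,t}(x_i)\,\Psi\big].$$
Let $I=\{i:b_i=1\}$, and let $\mathbf g$ have rows $g_{J_i}(x_i)$ for $i\in I$. Applying the last identity to each row in (7) gives
$$\mathcal I(t)=\alpha^{-1}\,\mathbb E\sum_{i\in I}\langle g_{J_i}(x_i),\phi_i(X)\rangle=\alpha^{-1}\,\mathbb E\langle\mathbf g,\phi_I\rangle.$$

Condition on $I$, on $\mathbf J$, and on the rows outside $I$. Then $X_I$ is a standard Gaussian matrix. A rotation of the rows in $I$ that fixes their slice indicators extends by the identity to an element of $\mathcal G$. So $\phi_I$ is an equivariant field of $X_I$, and we may replace $\mathbf g$ by $\Pi\mathbf g$. The Cauchy–Schwarz inequality gives $\mathcal I(t)\le\alpha^{-1}(\mathbb E\|\Pi\mathbf g\|^2)^{1/2}\,\mathcal I(t)^{1/2}$.

We check the hypotheses of Lemma 1. Given $I$, the labels in $I$ are i.i.d. with law $\pi$. Integration by parts yields
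$$\int g_h\,d\gamma=\int v_h\,d\mu_h^t=0,\qquad\int g_h\,x^\top d\gamma=-I+W_t^{-1}\operatorname{var}(\mu_h^t).$$
The $\pi$-average of the second expression is zero. Therefore
$$\mathcal I(t)\le\frac{25}{\alpha^2}\sum_h(1+H\pi_h)\|g_h\|^2.\tag{8}$$

**Step 3. Integrating in time.** With $A_t=I-W_t^{-1}$,
$$g_h=\nabla r_{h,t}-r_{h,t}\,A_tx-e^{-t}r_{h,t}\,W_t^{-1}\xi_h.$$
The Hermite expansion and A1 give
$$\|r_{h,t}\|^2\le K,\qquad\int_0^\infty\|\nabla r_{h,t}\|^2dt\le K/2.$$
Bessel's inequality gives $|\xi_h|^2\le K$ and $|\int xx^\top d\mu_h-I|^2\le2K$. So $|W-I|\le3K$.

Since $\mu_h\ge\alpha\gamma$, we have $W\succeq\alpha I$, and hence $W_t\succeq\alpha I$. It follows that $|A_t|\le3Ke^{-2t}/\alpha$.

For a unit vector $u$, integration by parts gives
$$\|(u^\top x)r\|^2=\|r\|^2+2\int(u^\top x)\,r\,\partial_ur\,d\gamma,$$
and so $\|(u^\top x)r\|^2\le2\|r\|^2+4\|\nabla r\|^2$. Applying this to each row of $A_t$, we obtain
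$$\|g_h\|^2\le3\|\nabla r_{h,t}\|^2+\frac{27K^2e^{-4t}}{\alpha^2}\big(2K+4\|\nabla r_{h,t}\|^2\big)+\frac{3K^2e^{-2t}}{\alpha^2}.$$
The integral of the right side over $t$ is at most $CK^3/\alpha^2$. Since $\sum_h(1+H\pi_h)=2H$, (F3) and (8) give $D(P_n\|Q_n)\le CHK^3/\alpha^4$.

**Step 4. The general case.** Assume only A1 and A2. Apply Lemma 4 to $G_h=\{r_h\ge\alpha\}$, obtaining $\nu_h=(1+w_h)\gamma$ with $\frac\alpha2\nu_h\le\mu_h$. Define
$$\widetilde\mu_h=\mu_h-\tfrac\alpha2\nu_h+\tfrac\alpha2\gamma.\tag{9}$$
This law has the same moments as $\mu_h$ up to order five. Its density $\widetilde r_h=r_h-\frac\alpha2w_h$ satisfies $\widetilde r_h\ge\alpha/2$ and $\|\widetilde r_h\|^2\le4K$.

Let $\widetilde P_n$ be the output law of Algorithm 1 for $(\widetilde\mu_h)$. The associated normal model is unchanged, so Steps 1–3 bound $D(\widetilde P_n\|Q_n)$.

To compare $P_n$ with $\widetilde P_n$, mark each observation independently with probability $\alpha/2$. In both models, draw the unmarked rows of slice $h$ from $(\mu_h-\frac\alpha2\nu_h)/(1-\frac\alpha2)$. Draw the $m_h$ marked rows of slice $h$ from $\nu_h$ in the first model and from $\gamma$ in the second.

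A rotation of these $m_h$ rows that fixes $\mathbf 1$ extends to an element of $\mathcal G$. So applying a Haar rotation of this kind within each slice beforehand does not change the output law. Conditionally on the labels and marks, Lemma 3 bounds the total variation distance by $C\sum_hm_h^{-1/2}1_{m_h>0}$. Since $m_h$ is binomial with mean $n\alpha\pi_h/2$, (F5) gives $\mathrm{TV}(P_n,\widetilde P_n)\le CH/\sqrt{n_*}$.

Finally, data processing gives
$$\widetilde P_n(\mathcal A)\log\frac1{Q_n(\mathcal A)}\le D(\widetilde P_n\|Q_n)+\log2,$$
and (4) follows. ∎

### A.3 Proof of Theorem 2

Apply the modification (9) to both families. This preserves the $\Delta_{h,j}$ and changes each output law by at most $CH/\sqrt{n_*}$ in total variation.

Let $g_h=\widetilde r_h'-\widetilde r_h$. Then $\|g_h\|^2\le16K$. Since the first two moments agree, $g_h$ has no Hermite component of degree at most two, and $\|g_h^{(j)}\|^2=|\Delta_{h,j}|^2/j!$ for $j=3,4$.

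For $0\le u\le1$, let $\mathbb E_u$ refer to an unrotated sample with slice laws $(1-u)\widetilde\mu_h+u\widetilde\mu_h'$. These laws dominate $\frac\alpha2\gamma$. As in Step 2, mark each row with probability $\alpha/2$ and draw the marked rows from $\gamma$. Let $I_h$ be the set of marked rows in slice $h$, and let $m_h=|I_h|$.

The total variation distance between the two output laws is the supremum of $|\mathbb E_1F-\mathbb E_0F|$ over the $\mathcal G$-invariant functions $F(\mathbf J,X)$ with values in $[0,1]$. Differentiating the product measure gives
$$\frac{d}{du}\mathbb E_uF=\frac2\alpha\sum_h\mathbb E_u\Big[F\sum_{i\in I_h}g_h(x_i)\Big].$$

Condition on the labels, the marks, and the rows outside $I_h$. Then the rows in $I_h$ are standard Gaussian, and $F$ is invariant under their rotations fixing $\mathbf 1$. So the inner sum may be replaced by its projection. By Lemma 2,
$$\Big|\frac d{du}\mathbb E_uF\Big|\le\frac C\alpha\sum_h\Big(|\Delta_{h,3}|+|\Delta_{h,4}|+\sqrt K\,\mathbb E\big[m_h^{-1/2}1_{m_h>0}\big]\Big).$$
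Apply (F5) and integrate over $u$. ∎

### A.4 Proof of Corollary 1

Take $\gamma=N(0,\Sigma)$, so that $r_h(x)=\mathbb P(J=h|x)/\pi_h$. Let $S_h$ be the $h$-th slice, and put
$$\alpha=\min_h\,\inf_{|t|\le M}\mathbb P(t+\epsilon\in S_h)>0.$$
On $\{|f|\le M\}$ we have $r_h\ge\alpha$, so A2 holds. Also $\pi_h\ge\alpha/2$ and $\int r_h^2\,d\gamma\le1/\pi_h$, so A1 holds with $K=2/\alpha$. Since $W=\Sigma-\Lambda$, part (i) follows from (4).

For part (ii), condition on the labels. Apply Theorem 1 with $H=1$ to each nonempty slice separately. The slices are conditionally independent, so the entropy bounds add, and so do the total variation bounds. Average the latter using (F5), and conclude as at the end of Step 4. ∎

### A.5 Proof of Corollary 2

We apply Theorem 1 with $H=1$ to the vector $(x,y)$, with $\gamma=N(0,\Sigma)\otimes N(0,\tau^2I_k)$. The associated normal model is (5). With $c_\tau=(2\pi\tau^2)^{k/2}$, the density of $(x,y)$ with respect to $\gamma$ is
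$$r(x,y)=c_\tau\,e^{|y|^2/(2\tau^2)}\,\mathbb E[\varphi(y-y_0)\mid x],$$
where the expectation is over $y_0$. Hence $\int r^2d\gamma=\mathbb E\,r(x,y)\le2c_\tau\sup\varphi$, which is A1.

Since $|y_0|\le|y|+|\epsilon|$, there is an $M$ depending only on $k,\tau,\varphi$ such that
$$\mathbb P(|y_0|>M)\le\eta_0/4,\qquad\gamma\{|y|>M\}\le\eta_0/2.$$
By Markov's inequality, $\mathbb P(|y_0|\le M\mid x)\ge1/2$ outside a set of $x$ of probability at most $\eta_0/2$. For such $x$ and for $|y|\le M$,
$$r(x,y)\ge\tfrac12c_\tau\inf_{|t|\le2M}\varphi(t)>0.$$
This is A2.

Part (i) is (4), with the internal randomness of the procedure appended to the sample. Appending it changes neither the entropy nor the total variation distance.

For part (ii), note that permutation matrices fix $\mathbf 1$, so the rows are exchangeable under $\widetilde P_n$. Since $Q_n$ is a product measure, relative entropy is superadditive over disjoint blocks of rows. Thus the first $m$ rows under $\widetilde P_n$ have relative entropy at most $C/\lfloor n/m\rfloor$ with respect to $Q_m$. Pinsker's inequality and $\mathrm{TV}(P_n,\widetilde P_n)\le C/\sqrt n$ complete the proof. ∎
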